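\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Regulators of elliptic curves and Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of the lower bound of Autissier, Hindry and Pazuki for the regulator of an elliptic curve over a number field, including its explicit dependence on the degree and the rank. The proof starts from the textbook formulas for local heights and needs neither of the counting theorems of David and Petsche. One further lemma extends the resulting Northcott property from rank at least $4$ to rank at least $3$.

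{\flushleft
\textbf{Keywords:} Heights, elliptic curves, regulators, positive definite functions.\\
\textbf{Mathematics Subject Classification:} 11G50, 11G05.\par}

\begin{center}
---------

\textbf{R\'egulateurs des courbes elliptiques et coefficients de Fourier}.
\end{center}

\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte de la minoration du r\'egulateur due \`a Autissier, Hindry et Pazuki, \`a partir des formules classiques pour les hauteurs locales. Un lemme suppl\'ementaire \'etend au rang $3$ la propri\'et\'e de Northcott qui en d\'ecoule.

\begin{center}
---------
\end{center}

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The N\'eron--Tate height turns $E(K)$ modulo torsion into a Euclidean lattice, whose size is measured by the regulator $\Reg(E/K)$. Lang's height conjecture predicts that, in any fixed positive rank, the regulator tends to infinity with the height of the curve; see \cite{Paz14}. Autissier, Hindry and Pazuki \cite{AHP} obtained an unconditional lower bound in terms of the Weil height $h(j_E)$ of the $j$-invariant. Our purpose is to give a simpler proof of it, in the following form.

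\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $K$ has degree $d$, if $E(K)$ has rank $m\geq1$, and if $h=\max\{1,h(j_E)\}$, then
$$\frac{\Reg(E/K)}{(\Card E(K)_{\tors})^2}\geq\frac{c^m}{m^m d^{m+2}(\log(3d))^2}\;h^{\frac{m-4}{3}}\big(\log(3h)\big)^{\frac{2m+4}{3}}.$$
\end{theorem}

Theorem 1.1 of \cite{AHP} is this inequality with $\frac{2m+2}{3}$ as the last exponent, and follows because $\log(3h)>1$. Northcott's theorem then gives their Corollary 1.2.

\begin{corollary}\label{north}
Fix $K$ and $m\geq4$. The elliptic curves over $K$ of rank $m$ whose regulator is below a given bound have only finitely many $j$-invariants.
\end{corollary}

The method also gives a better power of $h$. The next statement is a complement, and plays no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{three}
With the same notation, there is $c'(d,m)>0$, depending only on $d$ and $m$, such that
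$$\frac{\Reg(E/K)}{(\Card E(K)_{\tors})^2}\geq c'(d,m)\,h^{\frac{2m^2-m-12}{4m+9}}.$$
For $m=3$ the exponent is $1/7$, so Corollary \ref{north} holds in rank $3$ as well.
\end{theorem}

The proof in \cite{AHP} rests on two bounds for the number of points of small height: one by David \cite{Dav97}, obtained by transcendence methods, and one by Petsche \cite{Pet06}, which involves the Szpiro quotient. After a base change to $K(E[12])$, they are played against each other in three cases, the last of which is split again. We replace all of this by one observation. Away from the origin and up to a small error, the height is bounded below by a Fourier series with non-negative coefficients, and \emph{any one large coefficient of such a series forces a large regulator} (Proposition \ref{coef}). A few lines then produce a coefficient $\gg d^{-1}h^{1/3}(\log(3h))^{2/3}$ (Lemma \ref{large}). No counting theorem, transcendence argument, conductor or global base change is needed, and the dependence on $d$ and $m$ can be read off at once.

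Several ingredients come from earlier work. Averaging local heights over differences of points is the method of Hindry and Silverman \cite{HiSi88,HiSi90,HiSi99}, also followed in \cite{Pet06}; Fourier averaging of heights goes back to Blanksby and Montgomery \cite{BlMo71}. The exponent $1/3$ comes from comparing the largest local weight with the sum of the reciprocal weights. This comparison was used for Lehmer's problem in \cite{HiSi90}, see also \cite{Sil24}. Lemma \ref{minor} is a variant of Elkies's smoothing \cite[VI.5]{Lan88} and is close to the height-discrepancy inequality of Baker and Petsche \cite{BaPe05}, with Abel summation in place of the heat kernel. Proposition \ref{coef} is a bound of Delsarte's type, compare \cite{CoEl03}, and the passage from small points to the regulator by a volume argument is as in \cite{AHP}. The extra lemma behind Theorem \ref{three} adapts an argument of Balla \cite{Bal23} on spherical codes.

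Section \ref{defs} fixes notation and states the standard facts that we quote. Section \ref{general} treats the geometry of numbers, which works for any abelian variety. Section \ref{ell} completes the proof of Theorem \ref{main}. Theorem \ref{three} is proved in Section \ref{rank3}, and Section \ref{questions} contains two questions.

Until the end of Section \ref{ell}, the constants implied by $\ll$, $\gg$ and $\asymp$ are absolute. We write $\ee(x)=\exp(2\pi ix)$.

\section{Definitions}\label{defs}

\subsection{Heights and regulators}
For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb{Q}$, and let $n_v$ be the local degree. If $v$ is finite, $N_v$ is the cardinality of its residue field. Thus $h(x)=\frac1d\sum_v n_v\log^+|x|_v$.

Let $A/K$ be an abelian variety with an ample symmetric line bundle $L$ and N\'eron--Tate height $\hh_{A,L}$. Then $\Lambda=A(K)/A(K)_{\tors}$ is a lattice in $A(K)\otimes\R$, a Euclidean space for the norm $\hh_{A,L}^{1/2}$. We write $\Reg_L(A/K)$ for the square of its covolume. For an elliptic curve we take $L=(O)$ and write $\hh_E$ for the height. In the normalization of \cite{AHP},
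$$\Reg(E/K)=2^m\Reg_L(E/K)\geq\Reg_L(E/K).$$

\subsection{Local heights}\label{local}
All theorem numbers in this subsection refer to \cite{Sil94}. The N\'eron local heights $\lambda_v$ do not depend on a Weierstrass equation, are unchanged by finite extension of $K_v$, and satisfy
\begin{equation}\label{decomp}
\hh_E(P)=\frac1d\sum_v n_v\lambda_v(P)\qquad(P\in E(K),\ P\neq O)
\end{equation}
(Theorems VI.1.1 and VI.2.1). They involve the function $b$ on $\R/\Z$ given for $0\leq t\leq1$ by
$$b(t)=\frac12\Big(t^2-t+\frac16\Big)=\sum_{k\geq1}\frac{\cos(2\pi kt)}{2\pi^2k^2}.$$

Let $S$ be the finite set of places $v$ that are archimedean or satisfy $|j_E|_v>1$. For $v\in S$ there is a uniformization $E(\overline{K}_v)\simeq\overline{K}_v^{\,*}/q_v^{\Z}$ with $0<|q_v|_v<1$. When $v$ is archimedean we choose $q_v=\ee(\tau_v)$ with $\tau_v$ in the usual fundamental domain. If $u$ represents $P$, put
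$$\ell_v=-\log|q_v|_v,\qquad w_v=n_v\ell_v,\qquad t_v(P)=\frac{\log|u|_v}{\log|q_v|_v}\bmod\Z.$$
Then $t_v:E(K)\to\R/\Z$ is a homomorphism. We use the following facts.

\begin{itemize}
\item[(a)] If $v\notin S$, then $E$ has potentially good reduction, and $\lambda_v\geq0$ (Theorem VI.4.1).

\item[(b)] If $v\in S$ is finite, then $|q_v|_v=|j_E|_v^{-1}$, and the points of $E(K)$ are represented in an extension of $K_v$ of degree at most $2$ (Theorems V.3.1 and V.5.3). So, with $\delta_v=-\ord_v(j_E)$,
$$w_v=\delta_v\log N_v\qquad\text{and}\qquad 2\delta_v\,t_v=0.$$
Moreover $\lambda_v(P)\geq\ell_v\,b(t_v(P))$ for $P\neq O$ (Theorem VI.4.2).

\item[(c)] If $v$ is archimedean, write $q=q_v$ and represent $P$ by $u$ with $|q|<|u|\leq1$. Put $u_n=q^nu$ for $n\geq0$ and $u_n=(q^nu)^{-1}$ for $n<0$. Then for $P\neq O$ (Theorem VI.3.4),
$$\lambda_v(P)=\ell_v\,b(t_v(P))-\sum_{n\in\Z}\log|1-u_n|.$$
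\end{itemize}

In case (c) we have $\ell_v\geq\pi\sqrt3$, so $|q|<1/200$. The $q$-expansion of $j$ then shows that $j_E-1/q$ is bounded by an absolute constant, whence $\ell_v\asymp1+\log^+|j_E|_v$. Summing over all of $S$ gives
\begin{equation}\label{mass}
\sum_{v\in S}w_v\asymp dh.
\end{equation}

\subsection{Positive series}
A \emph{positive series} on an abelian group is an expression
$$F=\sum_\chi a_\chi\re\chi,\qquad a_\chi\geq0,\qquad\sum_\chi a_\chi<\infty,$$
where $\chi$ runs over the homomorphisms to the unit circle. The coefficients $a_\chi$ are part of the data, and terms with the same $\chi$ are always collected. The \emph{constant term} $a_{\mathbf1}$ is the coefficient of the trivial character. Sums of positive series are positive series, and so are products, by the rule $2\re\chi\,\re\psi=\re(\chi\psi)+\re(\chi\overline\psi)$. For a finite subset $Z$ of the group,
\begin{equation}\label{pos}
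\sum_{P,Q\in Z}F(P-Q)=\sum_\chi a_\chi\Big|\sum_{P\in Z}\chi(P)\Big|^2\geq a_{\mathbf1}(\Card Z)^2.
\end{equation}

\section{Lower bounds for regulators from positive series}\label{general}

In this section $A(K)$ has rank $m\geq1$. We begin with Blichfeldt's principle for a cube.

\begin{lemma}\label{cube}
For every $H>0$ there is a finite non-empty set $Z\subset A(K)$ such that $\hh_{A,L}(P-Q)\leq H$ for all $P,Q\in Z$ and
$$\frac{\Reg_L(A/K)}{(\Card A(K)_{\tors})^2}\geq\frac{H^m}{m^m(\Card Z)^2}.$$
\end{lemma}

\begin{proof}
A cube $C\subset A(K)\otimes\R$ of side $\sqrt{H/m}$ has diameter $\sqrt H$. As $x$ runs over $(A(K)\otimes\R)/\Lambda$, the mean of $\Card(\Lambda\cap(x+C))$ is $(H/m)^{m/2}\Reg_L(A/K)^{-1/2}$. Choose $x$ for which this cardinality is at least the mean, and let $Z$ be the preimage of $\Lambda\cap(x+C)$ in $A(K)$.
\end{proof}

\begin{proposition}\label{coef}
Let $F$ be a positive series on $A(K)$ and let $a>0$. Suppose that some coefficient of $F$ is at least $a$, and that $F(P)\leq\hh_{A,L}(P)+a/16$ for all $P\neq O$. Then
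$$\frac{\Reg_L(A/K)}{(\Card A(K)_{\tors})^2}\geq\Big(\frac{a}{16m}\Big)^m\Big(\frac{a}{8F(O)}\Big)^2.$$
\end{proposition}

\begin{proof}
Take $Z$ from Lemma \ref{cube} with $H=a/16$, and let $N=\Card Z$. Choose $\psi$ with $a_\psi\geq a$. By the product rule, $G=(1+\re\psi)F$ is a positive series with constant term at least $a/2$. For distinct $P,Q\in Z$ we have $F(P-Q)\leq a/8$, hence $G(P-Q)\leq a/4$ because $0\leq1+\re\psi\leq2$. So \eqref{pos} gives
$$\frac a2N^2\leq\sum_{P,Q\in Z}G(P-Q)\leq2F(O)N+\frac a4N^2.$$
Thus $N\leq8F(O)/a$, and Lemma \ref{cube} concludes the proof.
\end{proof}

\section{Regulators of elliptic curves over number fields}\label{ell}

The formulas of Subsection \ref{local} suggest the following positive series on $E(K)$:
\begin{equation}\label{defB}
B(P)=\frac1d\sum_{v\in S}w_v\,b(t_v(P))=\frac1d\sum_{v\in S}\sum_{k\geq1}\frac{w_v}{2\pi^2k^2}\re\ee(kt_v(P)).
\end{equation}
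We show that it has a large coefficient, and then correct it at the archimedean places so that Proposition \ref{coef} applies.

\subsection{A large coefficient}
Put $T=h^{1/3}(\log(3h))^{2/3}$, so that $1\leq T\ll\sqrt h$.

\begin{lemma}\label{large}
Some coefficient of $B$ is at least $c_1T/d$, where $c_1\in(0,1]$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $M/d$ be the largest coefficient of $B$. The terms $k=1$ of \eqref{defB} give $w_v\leq2\pi^2M$ for every $v\in S$. By (b), the term $k=2\delta_v$ at a finite place is constant. Hence the constant term $a_{\mathbf1}$ of $B$ satisfies
\begin{equation}\label{const}
\sum_{v\in S,\ v\nmid\infty}\frac{(\log N_v)^2}{w_v}=\sum_{v\in S,\ v\nmid\infty}\frac{w_v}{\delta_v^2}\leq8\pi^2d\,a_{\mathbf1}\leq8\pi^2M.
\end{equation}
Multiplying each term by $w_v^2\ll M^2$, we get $\sum_{v\in S,\,v\nmid\infty}w_v(\log N_v)^2\ll M^3$.

Let $X=\sqrt{3h}$. At most $d$ places of $K$ lie above each place of $\mathbb{Q}$, so at most $dX$ places are archimedean or have $N_v\leq X$. Separating these from the others in \eqref{mass}, we find
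$$dh\ll\sum_{v\in S}w_v\ll dXM+\frac{M^3}{(\log X)^2}.$$
Therefore $M\gg\min\{\sqrt h,\,d^{1/3}T\}\gg T$.
\end{proof}

\subsection{The archimedean correction}

\begin{lemma}\label{minor}
For $0<\varepsilon<1$ there is a positive series $R$ on $E(K)$ such that $R(O)\leq1+\log(1/\varepsilon)$ and
$$B(P)+R(P)\leq\hh_E(P)+2\varepsilon\qquad\text{for all }P\neq O.$$
\end{lemma}

\begin{proof}
Let $\rho=1-\varepsilon$. For $v$ archimedean and any $P\in E(K)$, put
$$R_v(P)=-\sum_{n\in\Z}\log|1-\rho u_n|=\sum_{k\geq1}\frac{\rho^k}{k}\sum_{n\in\Z}\re(u_n^k),$$
with the notation of (c). The double sum converges absolutely, since $|u_n|\leq1$ and $\sum_n|u_n|\leq\frac{1+|q|}{1-|q|}\leq2$. We take for $R$ the average $\frac1d\sum_{v\mid\infty}n_vR_v$.

\emph{Value at the origin.} Here $u=1$, and $|q|<1/200$ gives
$$R_v(O)\leq\log(1/\varepsilon)-2\sum_{n\geq1}\log(1-|q|^n)\leq\log(1/\varepsilon)+1.$$

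\emph{Comparison with the height.} If $|z|\leq1$ and $z\neq1$, then $\re\frac1{1-z}\geq\frac1{1+|z|}$, so
$$\Big|\frac{1-\rho z}{1-z}\Big|=\Big|\rho+\frac{\varepsilon}{1-z}\Big|\geq\frac{1+\rho|z|}{1+|z|}\geq\frac1{1+\varepsilon|z|}\geq e^{-\varepsilon|z|}.$$
For $P\neq O$, apply this to each $u_n$. By (c) we obtain $\ell_v\,b(t_v(P))+R_v(P)\leq\lambda_v(P)+2\varepsilon$. Together with (a), (b) and \eqref{decomp}, this is the required inequality.

\emph{Positivity.} Write $u=\ee(s+t\tau_v)$ with $s\in\R$ and $0\leq t<1$. The map $P\mapsto(s,t)$ is a homomorphism to $(\R/\Z)^2$. With $\xi=\re\tau_v$ we have, for all $n\in\Z$,
$$\re(u_n^k)=\re\big(\ee(ks)\varphi_k(t+n)\big),\qquad\text{where }\varphi_k(x)=e^{-k\ell_v|x|}\ee(k\xi x).$$
The Fourier transform of $\varphi_k$ is positive:
$$\widehat\varphi_k(y)=\int_\R\varphi_k(x)\ee(-xy)\,dx=\frac{2k\ell_v}{k^2\ell_v^2+4\pi^2(y-k\xi)^2}.$$
Both $\varphi_k$ and $\widehat\varphi_k$ are continuous and decay at least quadratically, so Poisson summation in $n$ gives
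$$R_v(P)=\sum_{k\geq1}\sum_{r\in\Z}\frac{\rho^k}{k}\,\widehat\varphi_k(r)\re\ee(ks+rt).$$
The coefficients are positive, and their sum is $R_v(O)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a=c_1T/d$ and $\varepsilon=c_1/(32d)$, and let $F=B+R$ with $R$ from Lemma \ref{minor}. Adding $R$ does not decrease any coefficient, so $F$ has a coefficient at least $a$ by Lemma \ref{large}. Since $2\varepsilon\leq a/16$, Proposition \ref{coef} applies. By \eqref{mass},
$$F(O)\leq\frac1{12d}\sum_{v\in S}w_v+1+\log\frac{32d}{c_1}\leq c_2\,h\log(3d)$$
with an absolute constant $c_2\geq1$. Hence
$$\frac{\Reg(E/K)}{(\Card E(K)_{\tors})^2}\geq\Big(\frac{c_1T}{16md}\Big)^m\Big(\frac{c_1T}{8c_2\,dh\log(3d)}\Big)^2.$$
As $T^{m+2}/h^2=h^{\frac{m-4}3}(\log(3h))^{\frac{2m+4}3}$ and $m\geq1$, the theorem holds with $c=c_1^3/(2^{10}c_2^2)$.
\end{proof}

\section{Regulators of elliptic curves of rank three}\label{rank3}

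To go further we use the sum of the squares of the coefficients instead of the largest one. The proof of the second inequality below follows Balla's argument in \cite{Bal23}.

\begin{lemma}\label{square}
Let $0<H\leq D$, and let $F=\sum a_\chi\re\chi$ be a positive series with $F(O)\leq D$. Let $Z$ be a set of $N\geq1$ points with $F(P-Q)\leq H$ for all distinct $P,Q\in Z$. Then
$$a_{\mathbf1}\leq\frac DN+H\qquad\text{and}\qquad\sum_\chi a_\chi^2\leq\frac{6D^2}N+4D^{1/2}H^{3/2}.$$
\end{lemma}

\begin{proof}
By scaling we may take $D=1$. The first inequality follows from \eqref{pos}. For the second, put
$$x_{PQ}=\max\{0,-F(P-Q)\},\qquad\gamma_P=\sum_{Q\in Z}x_{PQ},\qquad\sigma_P=\sum_{Q\in Z}x_{PQ}^2.$$
The sum in \eqref{pos} is non-negative, so $\sum_P\gamma_P\leq N+HN^2$.

Each matrix $(\re\chi(P-Q))_{P,Q\in Z}$ is positive semi-definite. Hence $F(P-Q)=\langle y_P,y_Q\rangle$ for some Euclidean vectors $y_P$ of norm at most $1$. Fix $P$. The vector $y=\sum_Qx_{PQ}y_Q$ satisfies $\langle y_P,y\rangle=-\sigma_P$, so
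$$\sigma_P^2\leq\|y\|^2\leq\sigma_P+H\gamma_P^2.$$
It follows that $\sigma_P\leq1+\sqrt H\gamma_P$. Separating diagonal, positive and negative entries, and using $H\leq1$, we get
$$\sum_{P,Q\in Z}F(P-Q)^2\leq N+H^2N^2+\sum_P\sigma_P\leq3N+2H^{3/2}N^2.$$
Now apply \eqref{pos} to $F^2$, a positive series with constant term at least $\frac12\sum a_\chi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Implied constants may now depend on $d$ and $m$. By Theorem \ref{main} we may assume that $h$ is large in terms of $d$ and $m$. Let $F=B+R=\sum a_\chi\re\chi$, with $R$ given by Lemma \ref{minor} for $\varepsilon=1/2$. Then $F(P)\leq\hh_E(P)+1$ for $P\neq O$, and $F(O)\leq D=c_3h$ with an absolute constant $c_3\geq1$. For $2\leq H\leq h$, Lemma \ref{cube} applied with $H/2$ provides a set of $N$ points to which Lemma \ref{square} applies, and such that
\begin{equation}\label{HN}
\frac{\Reg(E/K)}{(\Card E(K)_{\tors})^2}\gg\frac{H^m}{N^2}.
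\end{equation}
Put $\theta=\frac{3m+6}{4m+9}$, so that $\frac23<\theta<\frac34$. Let $\eta>0$ be small enough in terms of $d$. Both values of $H$ chosen below lie in $[2,h]$ when $h$ is large.

Suppose first that $\Card S\leq h^\theta$. Collecting equal characters can only increase the sum of the squares of the coefficients. So the terms $k=1$ of \eqref{defB}, the Cauchy--Schwarz inequality and \eqref{mass} give
$$\sum_\chi a_\chi^2\gg\sum_{v\in S}w_v^2\gg h^{2-\theta}.$$
With $H=\eta h^{1-2\theta/3}$, the second inequality of Lemma \ref{square} yields $N\ll h^\theta$.

Suppose now that $\Card S>h^\theta$. As $h$ is large, $S$ contains at least $h^\theta/2$ finite places. Then \eqref{const}, the Cauchy--Schwarz inequality and \eqref{mass} give
$$a_{\mathbf1}\gg\sum_{v\in S,\ v\nmid\infty}\frac1{w_v}\gg h^{2\theta-1}.$$
With $H=\eta h^{2\theta-1}$, the first inequality of Lemma \ref{square} yields $N\ll h^{2-2\theta}$.

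In both cases \eqref{HN} gives the theorem, because
\[m\Big(1-\frac{2\theta}3\Big)-2\theta=m(2\theta-1)-2(2-2\theta)=\frac{2m^2-m-12}{4m+9}.\qedhere\]
\end{proof}

\section{Questions}\label{questions}

\subsection{Smaller ranks}
The exponent in Theorem \ref{three} is $-6/17$ for $m=2$ and $-11/13$ for $m=1$, so it gives no finiteness in these ranks.

\begin{ques}
Can one reach rank $2$ by making more use of the relations $2\delta_vt_v=0$, which enter here only through the constant term?
\end{ques}

\subsection{Higher dimension}
Section \ref{general} and Lemma \ref{square} apply to any abelian variety. Only the construction of the series is special to elliptic curves.

\begin{ques}
Is there an analogue of $B+R$ on a simple principally polarized abelian variety, with a coefficient that grows with the Faltings height?
\end{ques}

\end{document}
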